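\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Dynamical Borel--Cantelli lemmas\\ from the Gibbs inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chernov and Kleinbock proved a strong Borel--Cantelli lemma, with an
error term, for nested cylinders in a topological Markov chain and for
nested rectangles in an Anosov system, with respect to any Gibbs
measure. We give a short proof of both results which starts from the
inequality that defines a Gibbs measure. It needs no transfer
operators, no specification and no periodic orbits.
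\end{abstract}

\section{Introduction}

Consider a probability space $(X,\mu)$, a map $T$ preserving $\mu$, and
measurable targets $A_1,A_2,\ldots\subset X$. Write
$$
 B_n=T^{-n}A_n,\qquad S_N=\sum_{n=1}^N\chi_{B_n},\qquad
 E_N=\sum_{n=1}^N\mu(A_n).
$$
If $E_N$ stays bounded, almost every orbit hits only finitely many
targets. We are concerned with the opposite case.

\medskip\noindent{\bf Definition}. When $E_N\to\infty$ and
$S_N/E_N\to1$ almost everywhere, $\{A_n\}$ is called a {\sl strongly
Borel--Cantelli} (sBC) sequence.
\medskip

Put $\mu(f)=\int f\,d\mu$ and $\cov(f,g)=\mu(fg)-\mu(f)\mu(g)$, and
identify sets with their indicators. The usual way to the sBC property
is the following condition.

\medskip\noindent{\bf (SP)} There is a constant $c$ such that, whenever
$1\le L\le N$,
$$
 \sum_{m,n=L}^N\cov(B_m,B_n)\le c\sum_{n=L}^N\mu(A_n).
$$

\begin{theorem}[Schmidt; see {\cite[Chapter I, Lemma 10]{Sp}}]
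\label{tmS}
If {\rm (SP)} holds and $E_N\to\infty$, then for every $\varepsilon>0$,
almost everywhere,
\begin{equation}\label{log}
 S_N=E_N+O\big(E_N^{1/2}\log^{3/2+\varepsilon}E_N\big).
\end{equation}
\end{theorem}

Note that (SP) follows from any one-sided bound of the form
\begin{equation}\label{sum}
 \cov(B_m,B_n)\le\eta_{|m-n|}\big(\mu(B_m)+\mu(B_n)\big),
 \qquad \eta_k\ge0,\quad\sum_{k\ge0}\eta_k<\infty .
\end{equation}

W.~Philipp \cite{Ph} obtained (\ref{log}) for intervals under
$\beta$-transformations and the Gauss map. D.~Dolgopyat \cite{Do} proved
the sBC property for balls under Anosov diffeomorphisms with a smooth
invariant measure. For arbitrary Gibbs measures, N.~Chernov and
D.~Kleinbock \cite{CK} established (SP) for cylinders and for
rectangles, under a nesting condition recalled in Section~\ref{secSR}.
Y.~Kifer \cite{Ki} later treated cylinders for $\phi$-mixing measures
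with summable coefficients, under a related nesting condition.

For cylinders, the proof in \cite{CK} quotes three estimates. Two come
from the normalized potential of the measure, and the third is Bowen's
exponential $\psi$-mixing \cite{Bo}; all rest on Ruelle's
Perron--Frobenius theorem. Kifer's argument also needs Bowen's estimate
before it applies to Gibbs measures. For rectangles, \cite{CK} develops
in addition a chain of ten auxiliary statements, based on shadowing,
specification and approximation of the measure by periodic orbits.

We simplify the proof in two ways. First, the spectral theory is
unnecessary. An absolute bound on covariances is enough, because a
geometric mean with the Gibbs inequality turns it into a bound of the
form (\ref{sum}). The absolute bound follows from a short entropy
computation. Second, rectangles need no theory of their own. We never
compute the measure of a rectangle in the proof of the nested theorem;
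the two lemmas that handle cylinders handle rectangles as well.

Several ingredients are borrowed. The alternative between a long gap and
a long overhang, and the approximation of a rectangle from inside by
symbolic sets, are in \cite{CK}. Lemma~\ref{lmthin} is a version of the
familiar argument that cylinders of a mixing process are exponentially
small \cite{GS,Ab}. The contraction step in Lemma~\ref{lmmix} is
Doeblin's; see \cite{BFG} for coupling arguments of this kind with
infinite memory. Markov approximations of Gibbs measures are standard,
see e.g.\ \cite{CU}, and Pinsker's inequality has been combined with the
variational principle before, see e.g.\ \cite{Ru}.

\section{Statement of results}
\label{secSR}

Fix an $M\times M$ matrix $\mathbf A$ of zeroes and ones, $M\ge2$, such
that all entries of some power $\mathbf A^K$ are positive. The {\sl
topological Markov chain} $\Sigma$ consists of the sequences
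$\omega\in\{1,\ldots,M\}^{\Z}$ with $\mathbf A_{\omega_i\omega_{i+1}}=1$
for all $i$. It carries the shift $(\sigma\omega)_i=\omega_{i+1}$. A
{\sl cylinder} on a finite interval $\Lambda\subset\Z$ is a nonempty set
obtained by prescribing $\omega_i$ for $i\in\Lambda$.

Let $\psi$ be a H\"older function on $\Sigma$, from which we subtract
its pressure. Its {\sl Gibbs measure} is the invariant probability
measure $\mu$ such that, for some constant $G$,
\begin{equation}\label{gibbs}
 G^{-1}\le\frac{\mu(C)}{\exp\sum_{i\in\Lambda}\psi(\sigma^i\omega)}\le G
\end{equation}
for every $\Lambda$, every cylinder $C$ on $\Lambda$ and every
$\omega\in C$; see \cite[Chapter 1]{Bo}.

\medskip\noindent{\bf Definition}. Two intervals are $D$-{\sl nested} if
one of them lies in the closed $D$-neighborhood of the other.

\begin{theorem}[{\cite[Theorem 2.1]{CK}}]\label{tm1}
Let $\mu$ be a Gibbs measure on $\Sigma$, and let $C_n$ be cylinders on
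intervals $\Lambda_n$ that are pairwise $D$-nested for some fixed $D$.
Then {\rm (SP)} holds for $\{C_n\}$. If $\sum\mu(C_n)=\infty$, the
sequence is therefore sBC and obeys {\rm (\ref{log})}.
\end{theorem}

Now let $T$ be a transitive Anosov diffeomorphism of a compact connected
manifold $X$, and let $\mu$ be the Gibbs measure of a H\"older function
$\varphi$ on $X$. For nearby points $x,y$ write $[x,y]=W^s_x\cap W^u_y$,
where $W^s_x$ and $W^u_y$ are local stable and unstable manifolds. A
{\sl rectangle} is a small Borel set $R$, not necessarily connected,
that is closed under this bracket. For $z\in R$ we have $R=[U,S]$, where
$U=R\cap W^u_z$ and $S=R\cap W^s_z$ are the {\sl fibers} through $z$.
With $\partial U$ the boundary of $U$ in $W^u_z$, put
$$
 R^u(\varepsilon)=\{[u,s]:\ u\in U,\ s\in S,\
 \dist(u,\partial U)<\varepsilon\}.
$$
Fix constants $C_0,\gamma>0$.

\medskip\noindent{\bf Definition}. A rectangle $R$ is {\sl u-quasiround}
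if, for some choice of $z$,
\begin{equation}\label{collar}
 \mu(R^u(\varepsilon))\le C_0|\ln\varepsilon|^{-1-\gamma}\mu(R)
 \qquad\text{for all }0<\varepsilon<1 .
\end{equation}
Exchanging the two directions defines {\sl s-quasiround} rectangles. A
set $R$ is {\sl eventually quasiround} (EQR) on an interval
$[a,b]\subset\Z$ if $T^bR$ is a u-quasiround rectangle, $T^aR$ is an
s-quasiround rectangle, and
\begin{equation}\label{small}
 \diam T^iR\le\tfrac12\diam X\qquad\text{for }a\le i\le b .
\end{equation}

\begin{theorem}[{\cite[Theorem 2.4]{CK}}]\label{tm2}
Let $R_n\subset X$ be EQR rectangles on intervals $\Lambda_n$ that are
pairwise $D$-nested for some fixed $D$. Then {\rm (SP)} holds for
$\{R_n\}$. If $\sum\mu(R_n)=\infty$, the sequence is therefore sBC and
obeys {\rm (\ref{log})}.
\end{theorem}

\noindent{\bf Remarks}.\\
{\bf 1}. In \cite{CK} quasiroundness also requires a lower bound on the
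inner diameter of the fiber. We do not need it.\\
{\bf 2}. Condition (\ref{small}) is tacit in \cite{CK}. The proof of
Lemma~4.3 there uses the stronger property that all these iterates of
$R$ are small. Some such condition is necessary, as the example at the
end of Section~\ref{secPAD} shows.
\medskip

On a surface, nesting can be replaced by a geometric hypothesis. For a
connected rectangle $R$, let $d^u(R)$ and $d^s(R)$ be the suprema of the
lengths of its unstable and stable fibers. As in \cite{CK}, we take $T$
smooth enough for bounded distortion ($C^{1+\alpha}$ suffices), and
rectangles of diameter at most a small constant $\varepsilon_1$ that
depends on $T$.

\begin{theorem}[{\cite[Theorem 2.5]{CK}}]\label{tm3}
Let $\dim X=2$, and let $R_n$ be connected rectangles such that
$d^u(R_n)/d^s(R_n)$ is bounded away from zero and infinity. Then
{\rm (SP)} holds for $\{R_n\}$. If $\sum\mu(R_n)=\infty$, the sequence
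is therefore sBC and obeys {\rm (\ref{log})}.
\end{theorem}

\section{Proofs for topological Markov chains}
\label{secPTMC}

Below, $c>0$ and $\theta\in(0,1)$ denote constants that may change from
one occurrence to the next. They depend only on the system, the measure
and the constants in the hypotheses. Let $\F_{\le t}$ and $\F_{\ge t}$
be the $\sigma$-algebras generated by the coordinates at places $\le t$
and $\ge t$.

The Gibbs inequality gives a $q\in(0,1)$ such that, for
$P\in\F_{\le t}$,
\begin{align}
 \mu(P\cap F)&\le G^3\mu(P)\mu(F)&&\text{if }F\in\F_{\ge t+1},\label{up}\\
 \mu(P\cap F)&\ge q\,\mu(P)\mu(F)&&\text{if }F\in\F_{\ge t+K}.\label{low}
\end{align}
Indeed, it suffices to consider cylinders $P$ on $[a,t]$ and $F$ on
$[t+1,b]$ or $[t+K,b]$, respectively. If $\omega\in P\cap F$, apply
(\ref{gibbs}) at $\omega$ to $P$, to $F$, and to the cylinder on $[a,b]$
containing $\omega$. In the second case such an $\omega$ exists because
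$\mathbf A^K>0$.

We say that $E\subset\Sigma$ {\sl omits a symbol at} $i$ if there is an
$s$ such that $\omega_i\ne s$ for all $\omega\in E$.

\begin{lemma}\label{lmthin}
Suppose that $E$ omits a symbol at each place of an interval of $k$
places, and that $P$ is determined by the coordinates on one side of
that interval. Then $\mu(P\cap E)\le c\theta^k\mu(P)$.
\end{lemma}

{\em Proof}. Let $p=\min_s\mu\{\omega_0=s\}>0$. Say the interval is
$(t,t+k]$ and $P\in\F_{\le t}$; the other side is symmetric. By
(\ref{low}), imposing $\omega_{t+K}\ne s$ on $P$ leaves a set in
$\F_{\le t+K}$ of measure at most $(1-qp)\mu(P)$. Repeat this
$\lfloor k/K\rfloor$ times. $\Box$

\begin{lemma}\label{lmmix}
If $k\ge1$, $P\in\F_{\le t}$ and $F\in\F_{\ge t+k}$, then
$$
 \cov(P,F)\le c\theta^{\sqrt k}\big(\mu(P)+\mu(F)\big).
$$
\end{lemma}

{\em Proof}. Let $h_j=H(\omega_0\mid\omega_{-j},\ldots,\omega_{-1})$.
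These conditional entropies decrease to the entropy $h$ of $\mu$. For
$j\ge1$, let $\nu$ be the stationary $j$-step Markov measure on $\Sigma$
that agrees with $\mu$ on blocks of $j+1$ symbols. Its entropy is $h_j$,
and $|\nu(\psi)-\mu(\psi)|\le c\theta^j$ because $\psi$ is H\"older.
Summing over the cylinders on $[1,n]$, we get from Jensen's inequality
and (\ref{gibbs})
$$
 0\ge\frac1n\sum_C\nu(C)\ln\frac{\mu(C)}{\nu(C)}
 \longrightarrow h_j+\nu(\psi)\qquad(n\to\infty).
$$
With $\mu$ in place of $\nu$ the sum vanishes, so $h+\mu(\psi)=0$. Hence
$h_j-h\le c\theta^j$. By the chain rule, any three consecutive blocks of
coordinates $U,W,V$, with $W$ of length at least $r\ge1$, satisfy
\begin{equation}\label{info}
 H(V\mid W)-H(V\mid U,W)\le\sum_{j\ge r}(h_j-h)\le c\theta^r .
\end{equation}

Let $\alpha(k)$ be the supremum of $\cov(f,g)$ over $[0,1]$-valued
functions $f$ and $g$ of finitely many coordinates, at places $\le0$ and
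$\ge k$ respectively. Take such a pair with $k+K+r$ in place of $k$. Let
$W$ be the block on $[K,K+r]$, and let $U$ and $V$ be adjacent blocks
that determine $f$ and $g$. Put $\bar f=\mu(f\mid W)$.

The left side of (\ref{info}) is the relative entropy of the law of
$(U,W,V)$ with respect to the law in which $U$ and $V$ are made
conditionally independent given $W$. Under the latter, $fg$ has mean
$\mu(\bar fg)$. By Pinsker's inequality \cite[Lemma 11.6.1]{CT}, two
laws with relative entropy $I$ give a $[0,1]$-valued function means that
differ by at most $\sqrt{I/2}$. Therefore
$$
 \cov(f,g)\le\cov(\bar f,g)+c\theta^r .
$$
Applying (\ref{low}) to $f$ and to $1-f$ gives
$q\mu(f)\le\bar f\le q\mu(f)+1-q$. So $\bar f$ is a constant plus $1-q$
times a $[0,1]$-valued function of $W$, and we obtain
$$
 \alpha(k+K+r)\le(1-q)\,\alpha(k)+c\theta^r .
$$
Iterating $r$ times gives
$\alpha(1+r(K+r))\le(1-q)^r+c\theta^r/q$. Since $\alpha$ is
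nonincreasing, $\alpha(k)\le c\theta^{\sqrt k}$.

Finally, $\cov(P,F)$ is at most $\alpha(k)$, by approximation, and at
most $G^3\mu(P)\mu(F)$, by (\ref{up}). It is thus at most the geometric
mean $\sqrt{G^3\alpha(k)}\sqrt{\mu(P)\mu(F)}$, and the lemma follows.
$\Box$\medskip

{\em Proof of Theorem~\ref{tm1}}. For intervals $\Lambda=[a,b]$ and
$\Lambda'=[a',b']$ put $\rho(\Lambda,\Lambda')=\max\{|a-a'|,|b-b'|\}$.
We claim that cylinders $C,C'$ on these intervals satisfy
\begin{equation}\label{cyl}
 \cov(C,C')\le c\theta^{\sqrt\rho}\big(\mu(C)+\mu(C')\big).
\end{equation}
Both lemmas are symmetric under time reversal, so we may assume
$\rho=b'-b$. Let $j=\lfloor\rho/2\rfloor$. If $a'>b+j$, apply
Lemma~\ref{lmmix}. Otherwise $C'$ prescribes the symbols on
$(b+j,b+2j]$, and Lemma~\ref{lmthin} gives
$\mu(C\cap C')\le c\theta^j\mu(C)$. This proves (\ref{cyl}).

The cylinder $\sigma^{-n}C_n$ is defined on $\Lambda_n+n$. Say
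$\Lambda_m$ lies in the $D$-neighborhood of $\Lambda_n$. Comparing right
endpoints if $n\ge m$, and left endpoints if $n<m$, we find
\begin{equation}\label{nest}
 \rho(\Lambda_m+m,\Lambda_n+n)\ge|m-n|-D .
\end{equation}
Thus (\ref{cyl}) implies (\ref{sum}), and Theorem~\ref{tmS} gives the
rest. $\Box$

\section{Proofs for Anosov diffeomorphisms}
\label{secPAD}

We use the following textbook facts; see \cite[Chapters 3 and 4]{Bo} and
\cite[Chapters 18--20]{KH}.

\medskip\noindent{\bf Fact 1}. There are Markov partitions
$\{\Pi_1,\ldots,\Pi_M\}$ of arbitrarily small diameter. Each gives a
chain $\Sigma$ as above and a H\"older surjection $\pi:\Sigma\to X$ with
$\pi\sigma=T\pi$ and $T^i\pi\omega\in\Pi_{\omega_i}$. The measure $\mu$
is the image of the Gibbs measure of $\varphi\circ\pi$, which we also
denote by $\mu$. Almost every point of $X$ has a single preimage.

\medskip\noindent{\bf Fact 2}. If $\omega,\omega'$ agree at all places
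$\le j$, where $j\ge0$, then $\pi\omega$ and $\pi\omega'$ are joined by
a path of length at most $c\theta^j$ in an unstable manifold. The same
holds for places $\ge-j$ and stable manifolds. The bracket is H\"older
continuous.

\medskip\noindent{\bf Fact 3} (needed only for Theorem~\ref{tm3}). There
is a $\delta>0$ such that two orbits which are $\delta$-close at all
times coincide. If two orbits are $\delta$-close during an interval of
time, the sums of a given H\"older function along them over that
interval differ by a bounded amount.
\medskip

Fix a partition of diameter less than $\frac14\min\{\delta,\diam X\}$.
Two of its elements are more than $\frac12\diam X$ apart, so a set of
diameter at most $\frac12\diam X$ misses one of them. Thus, for
$E\subset X$,
\begin{equation}\label{omit}
 \diam T^iE\le\tfrac12\diam X\quad\Longrightarrow\quad
 \pi^{-1}E\text{ omits a symbol at }i .
\end{equation}

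\begin{lemma}\label{lmin}
Let $R$ be EQR on $[a,b]$, let $A=\pi^{-1}R$, and let $j\ge1$. Then $A$
has subsets $P\in\F_{\le b+j}$ and $F\in\F_{\ge a-j}$ such that
$\mu(A\setminus P)$ and $\mu(A\setminus F)$ are at most
$cj^{-1-\gamma}\mu(A)$.
\end{lemma}

{\em Proof}. By symmetry we only construct $P$, and by invariance we may
take $b=0$. We may also assume $j$ large, since $P=\emptyset$ serves for
bounded $j$. Let $z$ and $U$ be as in (\ref{collar}).

Suppose that $x=\pi\omega\in R$, and that $y=\pi\omega'$ with $\omega'$
equal to $\omega$ at all places $\le j$. The map $v\mapsto[v,z]$ carries
the path of Fact~2 to a path in $W^u_z$ from $[x,z]\in U$ to $[y,z]$, of
diameter less than $\varepsilon:=c\theta^j$. If
$x\notin R^u(\varepsilon)$, this path cannot reach $\partial U$. Then
$[y,z]\in U$, and so $y=[[y,z],[z,x]]\in R$.

Choose a $\sigma$-compact subset $Z$ of full measure in
$\pi^{-1}(R\setminus R^u(\varepsilon))$. Let $P$ consist of the
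sequences that agree with some element of $Z$ at all places $\le j$.
Then $P$ is $\sigma$-compact, belongs to $\F_{\le j}$, and satisfies
$Z\subset P\subset A$. Now (\ref{collar}) gives the bound. $\Box$

\begin{lemma}\label{lmRR}
If $R,R'$ are EQR on $\Lambda,\Lambda'$ and
$\rho=\rho(\Lambda,\Lambda')$, then
$$
 \cov(R,R')\le c(1+\rho)^{-1-\gamma}\big(\mu(R)+\mu(R')\big).
$$
\end{lemma}

{\em Proof}. Write $\Lambda=[a,b]$, $\Lambda'=[a',b']$, $A=\pi^{-1}R$
and $A'=\pi^{-1}R'$. As before we may assume $\rho=b'-b$. We may also
assume $j:=\lfloor\rho/4\rfloor\ge1$. Take $P\subset A$ in
$\F_{\le b+j}$ from Lemma~\ref{lmin}.

If $a'\le b+3j$, then $A'$ omits a symbol at each place of
$(b+3j,b+4j]$, by (\ref{small}) and (\ref{omit}). Lemma~\ref{lmthin}
gives
$$
 \mu(A\cap A')\le\mu(A\setminus P)+c\theta^j\mu(A).
$$
If $a'>b+3j$, take $F\subset A'$ in
$\F_{\ge a'-j}\subset\F_{\ge b+2j}$ from Lemma~\ref{lmin}. Then
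$$
 \cov(A,A')\le\mu(A\setminus P)+\mu(A'\setminus F)+\cov(P,F),
$$
and Lemma~\ref{lmmix} applies with $k=j$. $\Box$\medskip

{\em Proof of Theorem~\ref{tm2}}. The set $T^{-n}R_n$ is EQR on
$\Lambda_n+n$. So (\ref{nest}) and Lemma~\ref{lmRR} give (\ref{sum}).
$\Box$\medskip

It remains to treat surfaces. We write $\asymp$ for equality up to a
factor bounded away from zero and infinity, and $E^u,E^s$ for the
unstable and stable line fields.

\begin{lemma}\label{lmsurf}
Let $\dim X=2$. Every connected rectangle $R$ with nondegenerate fibers
and diameter at most $\varepsilon_1$ is EQR on some interval $[a,b]$,
with $C_0,\gamma$ independent of $R$. Moreover, for all $x\in R$,
\begin{equation}\label{sides}
 d^u(R)\asymp\|D_xT^b|_{E^u}\|^{-1},\qquad
 d^s(R)\asymp\|D_xT^a|_{E^s}\|^{-1}.
\end{equation}
\end{lemma}

{\em Proof}. Let $b\ge0$ be the first time with
$d^u(T^bR)\ge\varepsilon_1$. Let $a\le0$ be the first time, going
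backwards, with $d^s(T^aR)\ge\varepsilon_1$. For $a\le i\le b$ the set
$T^iR$ is a rectangle of diameter $O(\varepsilon_1)$. We take
$\varepsilon_1$ so small that this is less than
$\frac14\min\{\delta,\diam X\}$. By uniform continuity of the bracket,
all unstable fibers of $T^bR$ and all stable fibers of $T^aR$ have
length $\asymp1$. Fact~3, applied to $\ln\|DT|_{E^u}\|$ and
$\ln\|DT|_{E^s}\|$, now gives (\ref{sides}).

Let $Q$ be the union of the cylinders on $[a,b]$ that meet $\pi^{-1}R$.
We show that $\mu(Q)\le c\mu(R)$. Choose $x\in R$ such that $T^bx$ is at
distance $\asymp1$ from the ends of its unstable fiber, and $T^ax$ from
the ends of its stable fiber. (Take the bracket of two points whose
images are midpoints of such fibers.) If the orbit of $y$ stays within a
small enough constant distance of that of $x$ during $[a,b]$, then
$[y,x]$ and $[x,y]$ lie in $R$, and hence so does $y$. So $\pi^{-1}R$
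contains a cylinder on $[a-N,b+N]$ around a preimage of $x$, with $N$ a
constant. By (\ref{gibbs}) and Fact~3, each cylinder of $Q$ therefore
has measure at most $c\mu(R)$.

There are at most $M^2$ cylinders in $Q$, by an argument of Bowen. If
two of them had the same symbols at $a$ and at $b$, we could replace the
first word by the second in any sequence of the first cylinder. The
projected orbits would be $\delta$-close at all times, hence equal. This
contradicts the last assertion of Fact~1.

Now let $\varepsilon$ be small. The set $(T^bR)^u(\varepsilon)$ is the
union of two rectangles, each with an unstable fiber of length
$O(\varepsilon)$. Their diameters stay below $\frac12\diam X$ for
$j\asymp|\ln\varepsilon|$ further iterations. By (\ref{omit}) and
Lemma~\ref{lmthin} with $P=Q$, each has measure at most
$c\theta^j\mu(Q)\le c\theta^j\mu(R)$. This gives (\ref{collar}) for
$T^bR$, with $\gamma=1$ say; the remaining values of $\varepsilon$ are
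covered by enlarging $C_0$. The argument for $T^aR$ is symmetric.
$\Box$\medskip

{\em Proof of Theorem~\ref{tm3}}. Let $[a_n,b_n]$ be the interval that
Lemma~\ref{lmsurf} assigns to $R_n$, shifted by $n$. Then
$B_n=T^{-n}R_n$ is EQR on $[a_n,b_n]$. If $B_m$ and $B_n$ are disjoint,
$\cov(B_m,B_n)\le0$. Otherwise take $x\in B_m\cap B_n$ and put
$$
 u(i)=\ln\|D_xT^i|_{E^u}\|,\qquad s(i)=-\ln\|D_xT^i|_{E^s}\|
 \qquad(i\in\Z).
$$
By (\ref{sides}) at the point $T^nx$, the hypothesis on $R_n$ says that
$$
 u(n)+s(n)=u(b_n)+s(a_n)+O(1),
$$
and the same holds for $m$. Subtract the two relations. The functions
$u$ and $s$ have bounded increments, and by hyperbolicity both increase
at a uniform linear rate. Hence
$$
 |m-n|\le c\big(1+\rho([a_m,b_m],[a_n,b_n])\big),
$$
and Lemma~\ref{lmRR} gives (\ref{sum}). $\Box$\medskip

\noindent{\bf Example}. Theorem~\ref{tm2} fails if (\ref{small}) is
simply deleted. Take a hyperbolic automorphism of the two-torus with
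Lebesgue measure, and an open parallelogram $\Pi$ of a fine Markov
partition. For large $k$, the rectangle $R=\Pi\cap T^{-k}\Pi$ consists
of strips crossing $\Pi$ in the stable direction, and $T^kR$ of strips
crossing it in the unstable direction. So $R$ is s-quasiround and $T^kR$
is u-quasiround, uniformly in $k$, also in the sense of \cite{CK}. For
large $l$ and $2^l\le n<2^{l+1}$, let $R_n$ be this rectangle with
$k=2^{l+2}-n$. The intervals $[0,k]$ are $0$-nested. The number of hits
in this range of $n$ has mean $\asymp2^l$ and vanishes outside
$T^{-2^{l+2}}\Pi$. Its variance is therefore $\asymp4^l$, which violates
(SP).

\begin{thebibliography}{99}

\bibitem{Ab} M. Abadi, {\em Exponential approximation for hitting times
in mixing processes}, Math. Phys. Electron. J. {\bf 7} (2001), Paper 2.

\bibitem{Bo} R. Bowen, {\em Equilibrium states and the ergodic theory of
Anosov diffeomorphisms}, Lect. Notes Math. {\bf 470}, Springer, 1975.

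\bibitem{BFG} X. Bressaud, R. Fern\'andez and A. Galves, {\em Decay of
correlations for non-H\"olderian dynamics. A coupling approach},
Electron. J. Probab. {\bf 4} (1999), Paper 3.

\bibitem{CU} J.-R. Chazottes and E. Ugalde, {\em On the preservation of
Gibbsianness under symbol amalgamation}, arXiv:0907.0528.

\bibitem{CK} N. Chernov and D. Kleinbock, {\em Dynamical Borel--Cantelli
lemmas for Gibbs measures}, Israel J. Math. {\bf 122} (2001), 1--27;
arXiv:math/9912178.

\bibitem{CT} T. Cover and J. Thomas, {\em Elements of information
theory}, 2nd ed., Wiley, 2006.

\bibitem{Do} D. Dolgopyat, {\em Limit theorems for partially hyperbolic
systems}, Trans. Amer. Math. Soc. {\bf 356} (2004), 1637--1689.

\bibitem{GS} A. Galves and B. Schmitt, {\em Inequalities for hitting
times in mixing dynamical systems}, Random Comput. Dynam. {\bf 5}
(1997), 337--347.

\bibitem{KH} A. Katok and B. Hasselblatt, {\em Introduction to the
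modern theory of dynamical systems}, Cambridge Univ. Press, 1995.

\bibitem{Ki} Y. Kifer, {\em The strong Borel--Cantelli property in
conventional and nonconventional setups}, arXiv:2004.02268.

\bibitem{Ph} W. Philipp, {\em Some metrical theorems in number theory},
Pacific J. Math. {\bf 20} (1967), 109--127.

\bibitem{Ru} R. R\"uhr, {\em Pressure inequalities for Gibbs measures of
countable Markov shifts}, arXiv:2012.13226.

\bibitem{Sp} V. Sprind\v{z}uk, {\em Metric theory of Diophantine
approximations}, Wiley, 1979.

\end{thebibliography}
\end{document}
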